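\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Curves with more than four cusps]{A short proof of the Coolidge--Nagata conjecture for curves with more than four cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka proved that a complex rational cuspidal plane curve with at least five cusps is mapped onto a line by some Cremona transformation. We derive this theorem from the logarithmic Bogomolov--Miyaoka--Yau inequality by estimating one intersection number, with no case analysis. The same estimate gives Palka's bound of nine maximal twigs and settles the case of four cusps.
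\end{abstract}

\maketitle

\section{Main result}

We work over the complex numbers. A \emph{cusp} is a singular point of a curve with a single analytic branch, and an irreducible curve is \emph{cuspidal} if it has no other singularities. A plane curve is \emph{rectifiable} if its proper transform under some birational automorphism of $\PP^2$ is a line. The Coolidge--Nagata conjecture asserts that all rational cuspidal plane curves are rectifiable. We give a short proof of the following theorem of Palka \cite[1.1]{Pal12}.

\begin{theorem}\label{thm:main}
Every rational cuspidal curve $\bar E\subseteq\PP^2$ with more than four cusps is rectifiable.
\end{theorem}

Let $(X,D)\to(\PP^2,\bar E)$ be the minimal embedded resolution, $K$ the canonical divisor of $X$ and $E$ the proper transform of $\bar E$. If $\bar E$ is not rectifiable then $|2K+E|\neq\emptyset$. We take from \cite[3.1]{Pal12} the idea of intersecting $2K+E$ with the positive part $P$ of the Zariski decomposition of $K+D$. In that paper the inequality $P\cdot(2K+E)\geq0$ is combined with a second one, which comes from Kawamata--Viehweg vanishing. Together they allow at most five cusps. Five cusps are then excluded by classifying the possible exceptional chains and applying the genus formula.

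Our observation is that the last exceptional curve over each cusp lies \emph{twice} in the fixed part of $|2K+E|$. Once this is counted, the first inequality alone shows that the number $c$ of cusps satisfies $c-2+\frac23c\leq6$, that is, $c\leq4$. We quote only the criterion of Coolidge and Mohan Kumar--Murthy, the standard description of $P$, and the logarithmic Bogomolov--Miyaoka--Yau inequality. All three are also used in \cite{Pal12}.

Stronger theorems are now known. The conjecture was proved for $c\geq3$ by Palka \cite{Pal14} and in full by Koras and Palka \cite{KP17}, who later showed that $c\leq4$ always holds \cite{KP22}. These proofs rest on a detailed study of the minimal model program for $K+\frac12D$, which we do not need. In \cite{Pal14,KP17} the divisor $2K+E$ is pushed forward to models on which the last exceptional curves are contracted, so the above fixed part is implicitly removed there too. It is then intersected with a different nef divisor, produced by the program. The introduction of \cite{Pal14} also reports a 2012 lecture in which Palka extended the methods of \cite{Pal12} to four cusps. We have not seen that argument, and it may overlap with ours.

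Section \ref{sec:prelim} states the results we quote, and Section \ref{sec:ineq} proves Theorem \ref{thm:main}. The last two sections are not needed for the theorem. In Section \ref{sec:twigs} we recover the bound of \cite{Pal12} on the number of maximal twigs, and in Section \ref{sec:four} we treat curves with four cusps.

\section{Preliminaries}\label{sec:prelim}

\subsection{The resolution}
Let $\bar E\subseteq\PP^2$ be a rational cuspidal curve with cusps $q_1,\ldots,q_c$, where $c\geq1$. Let $\pi\colon X\to\PP^2$ be the shortest sequence of blow-ups for which the reduced total transform $D$ of $\bar E$ has simple normal crossings. Write
\[
D=E+Q,\qquad Q=Q_1+\ldots+Q_c,
\]
where $Q_i$ is the reduced exceptional divisor over $q_i$. Then $D$ is a tree of smooth rational curves. For a component $B$ of $D$ put $\beta(B)=B\cdot(D-B)$. By adjunction, $(K+D)\cdot B=\beta(B)-2$. We call $B$ a \emph{tip} if $\beta(B)=1$ and \emph{branching} if $\beta(B)\geq3$. A \emph{twig} is a chain of non-branching components which contains a tip.

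Let $C_i$ be the exceptional curve of the last blow-up over $q_i$. We recall what $D$ looks like near $C_i$.

\begin{lemma}\label{lem:local}
The curve $C_i$ is the only $(-1)$-curve in $Q_i$ and the only component of $Q_i$ meeting $E$. It meets exactly three other components of $D$, namely $E$ and two curves $U_i,V_i\subseteq Q_i$ with $U_i^2=-2$ and $V_i^2\leq-3$.
\end{lemma}

\begin{proof}
At each stage the proper transform of $\bar E$ has a single point over $q_i$. This point lies on the newest exceptional curve and is the center of the next blow-up, if there is one. This gives the first assertion.

The last center lies on at most two exceptional curves. It lies on exactly two, since otherwise contracting $C_i$ would preserve simple normal crossings. One of the two, $U_i$, was created by the preceding blow-up, so $U_i^2=-2$. The other, $V_i$, met $U_i$ before the last blow-up. Hence it passed through both of the last two centers, and $V_i^2\leq-3$.
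\end{proof}

\subsection{Open surfaces}
The \emph{discriminant} $d(T)$ of a chain $T$ is the determinant of the negative of its intersection matrix. If the successive components of $T$ have self-intersections $-b_1,\ldots,-b_k$ with all $b_j\geq2$, then
\begin{equation}\label{eq:disc}
d(T)\geq b_k.
\end{equation}
Indeed, the discriminants $d_j$ of the initial subchains satisfy $d_j=b_jd_{j-1}-d_{j-2}$, with $d_0=1$ and $d_{-1}=0$. So they increase strictly, and $d_k\geq(b_k-1)d_{k-1}+1\geq b_k$.

If $K+D$ is big, we write its Zariski decomposition as $K+D=P+N$. Here $P$ is a nef $\Q$-divisor, $N$ is an effective $\Q$-divisor, and $P\cdot B=0$ for every component $B$ of $N$. In particular, $P\cdot(K+D)=P^2$.

\begin{proposition}\label{prop:open}
Assume that $K+D$ is big and that every $(-1)$-curve in $D$ is branching.
\begin{enumerate}[(i)]
\item {\rm(Kobayashi--Nakamura--Sakai)} $P^2\leq3$.
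\item {\rm(Fujita, Miyanishi--Tsunoda)} The support of $N$ is the union of the maximal twigs of $D$. If $T$ is a maximal twig, then the component of $T$ meeting $D-T$ has coefficient $1/d(T)$ in $N$.
\end{enumerate}
\end{proposition}

Part (i) is the logarithmic Bogomolov--Miyaoka--Yau inequality $P^2\leq3\chi(X\setminus D)$ of \cite{KNS}, as $\chi(\PP^2\setminus\bar E)=3-2=1$. For (ii), the affine surface $X\setminus D$ is $\Q$-acyclic and of log general type, so by \cite{MT} it contains no affine line. Then $N$ is the bark of $D$ by \cite[6.20]{Fuj}, and its coefficients are given by \cite[6.16]{Fuj}. See also \cite[\S3 and Lemmas 1, 6]{OZ}.

By (ii) and adjunction, every component $B$ of $D$ which lies in no twig satisfies
\begin{equation}\label{eq:PB}
P\cdot B=\beta(B)-2-\sum_{T\cdot B=1}\frac1{d(T)},
\end{equation}
where the sum runs over the maximal twigs meeting $B$.

\subsection{Rectifiability}
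The following criterion holds for all rational plane curves \cite[2.4, 2.6]{KM}.

\begin{proposition}[Coolidge, Mohan Kumar--Murthy]\label{prop:KM}
If $\bar E$ is not rectifiable then $|2K+E|\neq\emptyset$.
\end{proposition}

\section{One inequality}\label{sec:ineq}

For the rest of the paper $\bar E$ is a non-rectifiable rational cuspidal curve. Lines and conics are rectifiable, so $c\geq1$. By \ref{prop:KM} there is an effective divisor $F\sim2K+E$, and we have
\begin{equation}\label{eq:F}
2(K+D)\sim F+E+2Q.
\end{equation}

Let us check the assumptions of \ref{prop:open}. The right-hand side of \eqref{eq:F} is effective and its support contains that of $\pi^*\bar E$, so $K+D$ is big. Since $|2K|=\emptyset$, the curve $E$ is not a component of $F$. Hence $0\leq F\cdot E=-4-E^2$, that is, $E^2\leq-4$. By \ref{lem:local} the only $(-1)$-curves in $D$ are the branching curves $C_i$. Thus \ref{prop:open} applies, and \eqref{eq:disc} applies to every twig.

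\begin{proposition}\label{prop:star}
We have
\begin{equation}\label{eq:star}
P\cdot E+2\sum_{i=1}^cP\cdot(Q_i+C_i)\leq6.\tag{$\star$}
\end{equation}
Moreover, if $c\geq2$ then $P\cdot E=c-2$ and $P\cdot C_i\geq\frac16$ for every $i$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the coefficients of $C_i$ and $U_i$ in $F$. We have $K\cdot C_i=-1$, $E\cdot C_i=1$ and $K\cdot U_i=E\cdot U_i=0$. Since $F$ is effective,
\[
-1=F\cdot C_i\geq y-x\qquad\text{and}\qquad0=F\cdot U_i\geq x-2y.
\]
So $x\geq y+1\geq\frac12x+1$, which gives $x\geq2$. Therefore $F\geq2\sum_iC_i$. Intersecting \eqref{eq:F} with the nef divisor $P$ and using \ref{prop:open}(i), we get
\[
6\geq2P^2=P\cdot(F+E+2Q)\geq P\cdot E+2\sum_iP\cdot(Q_i+C_i).
\]

Let $c\geq2$. The neighbors of $E$ in $D$ are the branching curves $C_1,\ldots,C_c$, so $E$ neither lies in a twig nor meets one. By \eqref{eq:PB}, $P\cdot E=c-2$. A maximal twig meeting $C_i$ ends in $U_i$ or in $V_i$, and by \eqref{eq:disc} its discriminant is then at least $2$ or at least $3$ respectively. By \eqref{eq:PB}, $P\cdot C_i\geq1-\frac12-\frac13=\frac16$.
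\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar E$ be non-rectifiable with $c\geq2$. Since $P$ is nef and $Q_i\geq C_i$, Proposition \ref{prop:star} gives
\[
6\geq P\cdot E+4\sum_{i=1}^cP\cdot C_i\geq c-2+\frac23c.
\]
Hence $c\leq\frac{24}5<5$.
\end{proof}

\section{Ten twigs}\label{sec:twigs}

The other result of \cite{Pal12}, Corollary 5.5 there, also follows from \eqref{eq:star}.

\begin{corollary}\label{cor:twigs}
If $\bar E$ is not rectifiable then $D$ has at most nine maximal twigs.
\end{corollary}

\begin{proof}
Let $T_1,\ldots,T_t$ be the maximal twigs, and put $s(T_j)=1-2/d(T_j)\geq0$. The divisor $R=D-\sum_jT_j$ is a tree with $t$ twigs attached, so the sum of $\beta(B)-2$ over its components is $t-2$. Summing \eqref{eq:PB} over these components gives
\[
2P\cdot D=2P\cdot R=2t-4-\sum_j\frac2{d(T_j)}=t-4+\sum_js(T_j).
\]
Thus \eqref{eq:star} can be written as
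\begin{equation}\label{eq:twigs}
t+\sum_js(T_j)+2\sum_iP\cdot C_i\leq10+P\cdot E.
\end{equation}

If $c=1$ then $E$ is a maximal twig with $d(E)\geq4$. So $P\cdot E=0$ and $s(E)>0$, and we get $t<10$.

Let $c\geq2$. If $V_i$ lies in a maximal twig $T$, then $T\subseteq Q_i$ and $s(T)+2P\cdot C_i\geq\frac13+\frac13$. Otherwise $C_i$ meets at most one maximal twig, and $2P\cdot C_i\geq1$. So each cusp contributes at least $\frac23$ to the two sums in \eqref{eq:twigs}, which gives $t+\frac23c\leq8+c$. Since $c\leq4$, again $t<10$.
\end{proof}

\section{Four cusps}\label{sec:four}

To go one step beyond Theorem \ref{thm:main} we use two more facts. The first is the inequality of Matsuoka and Sakai \cite{MS}: the degree of a singular rational cuspidal plane curve is less than three times the largest multiplicity of its cusps. The second is the classical description of the resolution of a cusp (see \cite{EN} or \cite[Proposition 2]{OZ}):
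\begin{enumerate}[(a)]
\item If $q_i$ has a single Puiseux pair $(a_i,b_i)$, with $2\leq a_i<b_i$ coprime, then $Q_i-C_i$ consists of two maximal twigs of $D$, of discriminants $a_i$ and $b_i$. The cusp has multiplicity $a_i$ and delta invariant $\frac12(a_i-1)(b_i-1)$.
\item If $q_i$ has several Puiseux pairs, then $C_i$ meets only one maximal twig contained in $Q_i$. Moreover, $Q_i$ contains another branching component, which meets exactly two maximal twigs, and their discriminants are coprime.
\end{enumerate}

\begin{proposition}
If $\bar E$ is not rectifiable then $c\leq3$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} we only need to exclude $c=4$. Put $w_i=P\cdot(Q_i+C_i)$. By \ref{prop:star}, $w_i\geq\frac13$ and $w_1+\ldots+w_4\leq2$, so $w_i\leq1$ for all $i$. In case (b), formula \eqref{eq:PB} would give $w_i\geq2\cdot\frac12+\frac16>1$. So all four cusps are as in (a), and
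\[
w_i=2\Bigl(1-\frac1{a_i}-\frac1{b_i}\Bigr).
\]

The effective divisor $\pi_*F$ has degree $\deg\bar E-6$, so $\deg\bar E\geq6$. By the Matsuoka--Sakai inequality we may assume that $a_1\geq3$. As $w_1\leq1$, the pair $(a_1,b_1)$ is $(3,4)$ or $(3,5)$, and $w_1\geq\frac56$. Every pair other than $(2,3)$ has $w_i\geq\frac35$. Since $\frac56+\frac35+\frac13+\frac13>2$, the other three pairs equal $(2,3)$. The arithmetic genus of $\bar E$ is the sum of the delta invariants, so it is at most $4+3=7$. But a plane curve of degree at least six has arithmetic genus at least $10$, a contradiction.
\end{proof}

\end{document}
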